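\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Np}{\mathbb{N}^+}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Higher supercongruences for the Almkvist-Zudilin family]
{Higher supercongruences for\\ the Almkvist-Zudilin family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11A07; Secondary 11B65, 11S80, 33C20}

\begin{abstract}
Amdeberhan and Tauraso placed the Almkvist-Zudilin numbers $a_0(n)$ in a family $a_i(n)$. For primes $p\geq5$, they showed that $a_0(pn)$ is congruent to $a_0(n)$ modulo $p^3$, and that $p^2$ divides $a_i(pn)$ when $0<i<p/3$. We prove a single supercongruence that evaluates $a_i(pn)$ modulo $p^3$ for every index $i$ and every odd prime, together with its extension modulo $p^{3r}$, and we settle their conjecture on the range $0<i<p/2$. For $p\geq5$ we go past the modulus $p^{3r}$. The supercongruence comes from an exact $p$-adic identity for all Taylor coefficients of a rational function in four variables, and $a_{p^ri}(p^rn)-a_{p^{r-1}i}(p^{r-1}n)$ is, modulo $p^{4r}$, an explicit multiple of the $p$-adic zeta value $\zeta_p(3)$.
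\end{abstract}

\maketitle

\section{Introduction}

\noindent
The irrationality of $\zeta(3)$ was established in \cite{A} with the help of the {\em Ap\'ery numbers} $A(n)=\sum_{k}\binom nk^2\binom{n+k}k^2$. M. Coster \cite{C} showed that they obey the {\em supercongruence}
$$A(p^rn)\equiv A(p^{r-1}n)\pmod{p^{3r}}$$
for primes $p\geq5$. The model for such statements is the congruence between $\binom{pb}{pc}$ and $\binom bc$. In that case much more is known: the quotient of the two binomials is a $p$-adic power series in $b$ and $c$, whose first nonconstant term involves a $p$-adic zeta value.

\smallskip
\noindent
Our notation is as follows. The positive integers are denoted by $\Np$, congruence modulo $q$ by $\equiv_q$, the $p$-adic valuation by $v_p$, and the rising factorial by $(z)_k$. Congruences modulo a power of $p$ are read in $\ZZ_p$. We write $\zeta_p(d)=L_p(d,\omega^{1-d})$ for the Kubota-Leopoldt zeta values. If $p\geq5$, then $\zeta_p(3)\equiv_p\frac13B_{p-3}$, where $B_k$ is the $k$-th Bernoulli number. A power series over $\ZZ_p$ is {\em restricted} if its coefficients tend to zero, that is, if it is a polynomial modulo each power of $p$.

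\smallskip
\noindent
This paper concerns the family
$$a_i(n):=\sum_{k=0}^{\lfloor(n-i)/3\rfloor}(-1)^{n-k}\binom{3k+i}k\binom{2k+i}k\binom n{3k+i}\binom{n+k}k3^{n-3k-i}\qquad(i,n\geq0)$$
of T. Amdeberhan and R. Tauraso \cite{AT}, whose first member $a_0(n)$ is the sequence of Almkvist-Zudilin numbers. For primes $p\geq5$, the main results of \cite{AT} are
\begin{equation}\label{old}
a_0(pn)\equiv_{p^3}a_0(n)\qquad\text{and}\qquad a_i(pn)\equiv_{p^2}0\quad(0<i<p/3).
\end{equation}
The congruence between $a_0(p^rn)$ and $a_0(p^{r-1}n)$ was later proved modulo $p^{2r}$ by A. Straub \cite{S2}, and modulo $p^{3r}$ by B. Alinquant and R. Osburn \cite{AO}. Recently, S. Pineda Montoya \cite{P} treated $a_0(p^rn+k)$ modulo $p^{3r}$. Beyond this modulus, the evaluation $a_0(p)\equiv_{p^4}-3-6p^3B_{p-3}$ is recorded by Z.-H. Sun \cite{Su}; error terms for other Ap\'ery-like sequences can be found in \cite{L}, \cite{P}. As for $i>0$, the following is stated in \cite[Conjecture 7.1]{AT}, along with a proof outline for $i=1$.

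\begin{conjecture}\label{conj}
If $n,i\in\Np$ and $p>2i$ is a prime, then
$$a_i(pn)\equiv_{p^3}\frac{(-1)^{i-1}a_1(pn)}{i^2\binom{2i-1}{i-1}}\equiv_{p^3}\frac{(-1)^{i-1}p^2\binom{n+2}2a_1(n)}{i^2\binom{2i-1}{i-1}}.$$
\end{conjecture}

\noindent
Our first result replaces both halves of \eqref{old} by one formula. Each index between $0$ and $pn$ can be written uniquely as $pi-j$ with $0\leq j<p$, so the case $r=1$ covers the entire family.

\begin{theorem}\label{T1}
Let $p$ be an odd prime, $n,r\in\Np$ and $0\leq i\leq n$. Suppose $p^{r-1}$ divides $n$ and $i$. Then, for $0\leq j<p$ with $j\leq pi$,
$$a_{pi-j}(pn)\equiv_{p^{3r}}(-1)^j\binom{3j}{j,j,j}\binom{p(n+2i)+j}{3j}\,a_i(n).$$
\end{theorem}

\noindent
The prime $2$ has to be excluded, since $a_0(2)-a_0(1)=12$. The next result gives the sharp form of the divisibility in \eqref{old}. Its second part, with $i=0$ and $r=1$, is Conjecture \ref{conj}.

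\begin{theorem}\label{T2}
Let $n,r\in\Np$ and $i\geq0$.

\smallskip\noindent
{\rm(a)} If $q\in\Np$ divides $n$, and $0\leq j\leq i$ with $j\equiv_qi$, then $q^2$ divides $j^2\binom{2j}ja_i(n)$. This is best possible: if $p\geq5$ is a prime and $0<i\leq p^r$, then $v_p\big(i^2\binom{2i}ia_i(p^r)\big)=2r$.

\smallskip\noindent
{\rm(b)} If $p$ is an odd prime, $p^{r-1}$ divides $n$ and $i$, and $0<j<p/2$, then
$$a_{pi+j}(pn)\equiv_{p^{3r}}\frac{(-1)^{j-1}p^2\binom{n+2i+2}2a_{i+1}(n)}{j^2\binom{2j-1}{j-1}}.$$
\end{theorem}

\noindent
Our principal result goes past the modulus $p^{3r}$.

\begin{theorem}\label{T3}
Let $p\geq5$ be a prime, $n,r\in\Np$ and $0\leq i\leq n$.

\smallskip\noindent
{\rm(a)} If $p^{r-1}$ divides $n$ and $i$, then $a_{pi}(pn)\equiv_{p^{4r}}a_i(n)+p^3\zeta_p(3)\,d_i(n)$, where
$$d_i(n)=\frac{n-i}9\Big[(2n^2-19ni+8i^2)\,a_i(n)+26(n+2i+1)(n+2i+2)\,a_{i+1}(n)\Big].$$

\smallskip\noindent
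{\rm(b)} For each $0\leq j<p$ there are restricted power series $\alpha_j,\beta_j$ in two variables, depending only on $p$ and $j$, such that, whenever $j\leq pi$,
$$a_{pi-j}(pn)=\alpha_j(n,i)\,a_i(n)+\beta_j(n,i)\,a_{i+1}(n).$$
\end{theorem}

\noindent
For the Almkvist-Zudilin numbers themselves, we obtain
\begin{equation}\label{diag}
a_0(pn)\equiv_{p^{4r}}a_0(n)-\tfrac12(pn)^3\zeta_p(3)\big(a_0(n)+39a_0(n-1)\big)\qquad(p^{r-1}\mid n).
\end{equation}
It follows that the exponent $3r$ of \cite{AO} is optimal precisely when $p\nmid B_{p-3}$ (Corollary \ref{sharp}).

\smallskip
\noindent
Theorem \ref{T3} is deduced from a statement in four variables. For $\bn=(n_1,n_2,n_3,n_4)$, let $Z(\bn)$ be the coefficient of $z_1^{n_1}z_2^{n_2}z_3^{n_3}z_4^{n_4}$ in
$$\frac1{1-(z_1+z_2+z_3+z_4)+27z_1z_2z_3z_4}.$$
It is zero if an entry of $\bn$ is negative. Straub \cite{S1} observed that $Z(n,n,n,n)=a_0(n)$, and conjectured that $Z(p^r\bn)\equiv_{p^{3r}}Z(p^{r-1}\bn)$. Put
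\begin{gather*}
s=n_1+n_2+n_3+n_4,\qquad m_l=s-3n_l,\qquad V(\bn)=27\sum_{l=1}^4n_l^3-26\sum_{l=1}^4m_l^3-s^3,\\
Y(\bn)=m_1m_2m_3\big(Z(\bn)-3Z(n_1,n_2,n_3,n_4-1)\big).
\end{gather*}
The following theorem refines the conjectured congruence to an identity.

\begin{theorem}\label{T4}
Let $p\geq5$ be a prime. There are restricted power series $\alpha,\beta,\gamma,\delta$ in four variables such that, for all nonzero $\bn\in\ZZ_{\geq0}^4$,
\begin{equation}\label{exact}
Z(p\bn)=\alpha(\bn)Z(\bn)+\beta(\bn)Y(\bn),\qquad Y(p\bn)=\gamma(\bn)Z(\bn)+\delta(\bn)Y(\bn).
\end{equation}
If $r\in\Np$ and $p^{r-1}$ divides each $n_l$, then
\begin{equation}\label{Z4r}
Z(p\bn)\equiv_{p^{4r}}Z(\bn)+\frac{p^3\zeta_p(3)}{81}\big(V(\bn)Z(\bn)+78\,Y(\bn)\big).
\end{equation}
\end{theorem}

\noindent
The paper is arranged as follows. Section 2 collects recurrences in the index $i$, a transformation linking $a_i(n)$ to $Z(\bn)$, and an expansion of factorial ratios. Section 3 proves Theorem \ref{T2} and reduces Theorem \ref{T1} to the case $j=0$. In Section 4 we group the terms of $Z(p\bn)$ into blocks of length $p$, as is done for $a_0(pn)$ in \cite{AT}, but we keep the sum of a block as an exact power series. Section 5 simplifies this series modulo telescoping terms. That step is a $p$-adic version of polynomial reduction (see \cite{HMZ}), and it is guided by Dwork's Boyarsky principle \cite{D}, according to which Frobenius should vary analytically with hypergeometric parameters. The proofs are completed in Section 6, and Section 7 discusses sharpness and the next term.

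\section{Preliminary results}

\noindent
Given $n\in\Np$ and $i\geq0$, we always abbreviate
$$m=n-i,\qquad x=n+2i=3n-2m.$$
Let
$$F_i(k)=(-3)^{m-3k}\frac{(n+k)!}{k!^3(k+i)!(m-3k)!}\qquad(0\leq3k\leq m),$$
and $F_i(k)=0$ if $3k>m$. It is convenient to work with
$$b_i(n):=\sum_{k\geq0}F_i(k)=(-1)^ia_i(n)\qquad\text{and}\qquad c_i(n):=\sum_{k\geq0}\frac n{n+k}F_i(k).$$
The first lemma uses the standard device of Laurent polynomials; see \cite{G} for its use with Ap\'ery-like sequences.

\begin{lemma}\label{gauss}
The numbers $b_i(n)$ and $c_i(n)$ are integers, and $n$ divides $i\,b_i(n)$ and $i\,c_i(n)$. If $p$ is an odd prime and $p^{r-1}\mid n$, then $b_{pi}(pn)\equiv_{p^r}b_i(n)$ and $c_{pi}(pn)\equiv_{p^r}c_i(n)$.
\end{lemma}
\begin{proof}
Let $\Lambda=(1+w)\big(u+v-3+\frac{1+w}{uvw}\big)$. By the multinomial theorem, $b_i(n)$ and $c_i(n)$ are the coefficients of $u^iv^0w^0$ in $\Lambda^n$ and $\Lambda^n/(1+w)$, respectively. Applying $u\,\partial/\partial u$ gives the divisibility by $n$. For the congruences, use $\Lambda^{pn}\equiv_{p^r}\Lambda(u^p,v^p,w^p)^n$, and note that the terms of $\sum_{l\geq0}(-w)^l$ with $p\mid l$ add up to $1/(1+w^p)$.
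\end{proof}

\noindent
The next two lemmas are proved by creative telescoping \cite{PWZ}. The certificates are short enough to be checked by hand.

\begin{lemma}\label{rec}
Write $b_i=b_i(n)$ and $c_i=c_i(n)$. For $i\geq0$,
\begin{equation}\label{R1}
(x+1)(x+2)b_{i+1}=(7n^2+ni+i^2)b_i-9n^2c_i,
\end{equation}
and, for $1\leq i\leq n$,
\begin{equation}\label{R2}
3m(x+1)(x+2)b_{i+1}+\big[x(m+1)^3-(x+1)m^3\big]b_i+(m+1)^3b_{i-1}=0.
\end{equation}
\end{lemma}
\begin{proof}
Put $\mu=m-3k$ and $\kappa=k+i+1$, so that $x+3=\mu+3\kappa$ and $n+k+1=m+\kappa$. For $0\leq3k\leq m$,
$$\frac{F_{i+1}(k)}{F_i(k)}=-\frac\mu{3\kappa},\qquad\frac{F_i(k+1)}{F_i(k)}=-\frac{(n+k+1)\mu(\mu-1)(\mu-2)}{27(k+1)^3\kappa}.$$
With $g_k=\frac{9k^3}{n+k}F_i(k)$, we claim that in this range
$$(x+1)(x+2)F_{i+1}(k)-\Big(7n^2+ni+i^2-\frac{9n^3}{n+k}\Big)F_i(k)=g_{k+1}-g_k.$$
After division by $F_i(k)$, the claim reads
$$\frac\mu{3\kappa}\big[(x+1)(x+2)-(\mu-1)(\mu-2)\big]=\frac{9(n^3+k^3)}{n+k}-(9n^2-3nm+m^2),$$
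and both sides equal $\mu(\mu+x)$. Summing over $k$ gives \eqref{R1}.

\smallskip\noindent
Similarly, with $h_k=-\frac{9(x+1)k^3}{k+i}F_{i-1}(k)$, we claim that for $0\leq3k\leq m+1$,
\begin{multline*}
3m(x+1)(x+2)F_{i+1}(k)+\big[x(m+1)^3-(x+1)m^3\big]F_i(k)\\
+(m+1)^3F_{i-1}(k)=h_{k+1}-h_k.
\end{multline*}
Multiply by $3(k+i)=x-\mu$ and divide by $(x+1)F_{i-1}(k)$. The claim becomes
$$\frac{m(x+2)\mu(\mu+1)}\kappa+(\mu+1)m^3-\mu(m+1)^3=\frac{(m+\kappa)(\mu^3-\mu)}\kappa+(m-\mu)^3,$$
which holds because $x+2=\mu-1+3\kappa$. Summing over $k$ gives \eqref{R2}.
\end{proof}

\noindent
Expanding the rational function that defines $Z(\bn)$, we have
$$Z(\bn)=\sum_{k=0}^{\min n_l}T(\bn,k),\qquad T(\bn,k):=(-27)^k\frac{(s-3k)!}{k!\prod_{l=1}^4(n_l-k)!}.$$
The following is a transformation of Whipple's type between balanced ${}_4F_3$ series. For $i=0$, its first identity is the observation from \cite{S1} quoted above.

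\begin{lemma}\label{trans}
For $0\leq i\leq n$, put
$$R(n,m)=\frac{x!\,m!^2}{n!^3},\qquad e_i(n)=m^3b_i(n)-3m(x+1)(x+2)b_{i+1}(n).$$
Then $Z(n,n,n,m)=R(n,m)b_i(n)$ and $Y(n,n,n,m)=R(n,m)e_i(n)$. Moreover, $\gcd(n,i)^3$ divides $e_i(n)$.
\end{lemma}
\begin{proof}
We have $R(n,m+1)/R(n,m)=(m+1)^2/(x(x-1))$. So, by \eqref{R2}, the numbers $z_m=R(n,m)b_{n-m}(n)$, with $z_{-1}=0$, satisfy
\begin{equation}\label{R3}
3m^3z_{m-1}+\big[x(m+1)^3-(x+1)m^3\big]z_m+(m+1)x(x-1)z_{m+1}=0\qquad(0\leq m<n).
\end{equation}
Here $x\geq3$, and $z_0=(3n)!/n!^3=Z(n,n,n,0)$. For the first identity it is therefore enough to show that $Z(n,n,n,m)$ also satisfies \eqref{R3}.

\smallskip\noindent
Let $T_m(k)=T((n,n,n,m),k)$, taken as $0$ for $k>m$. Put $\sigma=3n+m-3k$ and $\nu=m+1-k$, so that $\sigma=x+3\nu-3$, and let $g_k=-xk(\sigma+2)T_{m+1}(k)$. We claim that, for $0\leq k\leq m+1$, substituting the sequence $T_m(k)$ for $z_m$ on the left of \eqref{R3} gives $g_{k+1}-g_k$. For $k=m+1$, both expressions equal $(m+1)x(x-1)T_{m+1}(m+1)$. For $k\leq m$, division by $xT_m(k)$ turns the claim into
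$$(m+1)^3-m^3-\frac{m^3}\sigma+\frac{(m+1)(x-1)(\sigma+1)}\nu=\frac{(\sigma-m)^3}\sigma+\frac{(m+1-\nu)(\sigma+1)(\sigma+2)}\nu,$$
which holds because $x-1=\sigma+2-3\nu$. Summing over $k$ proves the first identity.

\smallskip\noindent
The second follows from it, since $Y(n,n,n,m)=m^3(z_m-3z_{m-1})$. The last assertion is a consequence of \eqref{R1}.
\end{proof}

\noindent
For the rest of this section, $p\geq5$ is a prime and $\lambda=\frac{p-2}{p-1}\geq\frac34$. In any finite set of variables, let $\DD$ be the ring of power series over $\ZZ_p$ whose coefficients in total degree $d\geq1$ have valuation greater than $\lambda d$. Such series are restricted, and their coefficients in degrees $d\geq4$ are divisible by $p^4$. Consequently,
\begin{equation}\label{trunc}
\parbox{0.82\textwidth}{\em if all arguments are divisible by $p^{r-1}$, then the terms of degree at least $4$ of a series in $\DD$ vanish modulo $p^{4r}$.}
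\end{equation}
The ring $\DD$ contains $f(p\mathbf z)$ for each $f\in\ZZ_p[[\mathbf z]]$. Since $v_p(d!)<d/(p-1)$ for $d\geq1$, it also contains each series $\sum_dp^du_d/d!$ in which $u_d$ is a form of degree $d$ over $\ZZ_p$.

\smallskip\noindent
We need some classical facts. Morita's gamma function satisfies $(pz)!=(-p)^zz!\,\Gamma_p(pz)$ and $\Gamma_p(pz)\equiv_p1$ for integers $z\geq0$, and (see \cite[Section 11.5]{Co} or \cite[Chapter 7]{R})
\begin{equation}\label{loggamma}
\log\Gamma_p(pz)=\Gamma_p'(0)\,pz-\sum_{d=3,5,7,\dots}\frac{\zeta_p(d)}d(pz)^d.
\end{equation}
For odd $d\geq3$ we have $p(d-1)\zeta_p(d)\in\ZZ_p$, and even $\zeta_p(d)\in\ZZ_p$ unless $p-1$ divides $d-1$ (see \cite[Theorems 5.11 and 5.12]{W}).

\begin{lemma}\label{gamma}
Let $\ell_h$ be finitely many linear forms over $\ZZ$, and let $\varepsilon_h$ be integers. Put $S_d=\sum_h\varepsilon_h\ell_h^d$ and assume $S_1=0$. Then there is a series
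$$E=1-\tfrac13p^3\zeta_p(3)S_3+(\text{terms of degree}\geq5)$$
in $\DD$ whose value is $\prod_h\big((p\ell_h)!/\ell_h!\big)^{\varepsilon_h}$ at each integer point where all $\ell_h\geq0$.
\end{lemma}
\begin{proof}
Let $u_d=-(d-1)!\,\zeta_p(d)S_d$ for odd $d\geq3$, and $u_d=0$ otherwise. These forms have coefficients in $\ZZ_p$. This is clear unless $d=p$ or $d\geq2p-1$. In the first case use $S_p\equiv_pS_1^p=0$, and in the second use $p\mid(d-2)!$. By \eqref{loggamma}, the series $E=\exp\big(\sum_dp^du_d/d!\big)$ has the required values. Its part of degree $d$ is $p^d/d!$ times a polynomial in $u_1,\dots,u_d$ with integer coefficients (a Bell polynomial). Hence $E\in\DD$.
\end{proof}

\section{Main results on the sequences $a_i(pn)$ for $p\nmid i$}

\noindent
In this section, $N\geq1$ and $I\geq0$ are multiples of $q$, and $X=N+2I$, $M=N-I$. When $b$ or $c$ appears without an argument, the argument is $N$.

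\begin{proof}[Proof of Theorem \ref{T2}]
Let $y_j=j^2\binom{2j}jb_{I+j}$. Take \eqref{R1} at the index $I+j$ and multiply it by $\binom{2j}j$. Since $(2j+1)(2j+2)\binom{2j}j=(j+1)^2\binom{2j+2}{j+1}$, we get
\begin{equation}\label{step}
\begin{split}
y_{j+1}-y_j=\binom{2j}j\Big[&Xj\,b_{I+j}-X(X+4j+3)b_{I+j+1}\\
&+(7N^2+NI+I^2)b_{I+j}-9N^2c_{I+j}\Big].
\end{split}
\end{equation}
By Lemma \ref{gauss}, $q$ divides $j\,b_{I+j}$ and $(j+1)b_{I+j+1}$. Also, $j+1$ divides $\binom{2j}j$. Thus $y_{j+1}\equiv_{q^2}y_j$, and $y_0=0$. This proves the divisibility in (a).

\smallskip\noindent
For sharpness, let $p\geq5$, $q=p^r$, $0<i\leq q$ and $m=q-i$. The terms of $Z(q,q,q,m)$ with $1\leq k\leq m$ are multiples of $\binom qk$, hence of $p$. By Lucas's theorem, the term $k=0$ is congruent to $6$ modulo $p$. So Lemma \ref{trans} gives $v_p(a_i(q))=-v_p(R(q,m))$, where
$$R(q,m)=\binom{q+2i}q\binom{2i}i\binom qi^{-2}.$$
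The first factor is congruent to $1$, $2$ or $3$ modulo $p$, and $v_p\binom qi=r-v_p(i)$. Part (a) follows.

\smallskip\noindent
For (b), take $q=p^r$, $N=pn$ and $I=pi$. If $0<j<p/2$, then $q^2\mid b_{I+j}$ by (a), and $q\mid c_{I+j}$ by Lemma \ref{gauss}. In this range, \eqref{step} therefore yields
$$y_j\equiv_{q^3}y_1\equiv_{q^3}(7N^2+NI+I^2)b_I-9N^2c_I.$$
Both coefficients on the right are multiples of $q^2$. By Lemma \ref{gauss} and \eqref{R1},
$$y_j\equiv_{q^3}p^2\big[(7n^2+ni+i^2)b_i(n)-9n^2c_i(n)\big]=2p^2\binom{n+2i+2}2b_{i+1}(n).$$
Now divide by the unit $j^2\binom{2j}j=2j^2\binom{2j-1}{j-1}$ and restore the signs.
\end{proof}

\noindent
Running the recurrence downwards instead, we reach all residue classes of the index.

\begin{lemma}\label{down}
Let $q=p^r$ for an odd prime $p$, and let $0<I\leq N$. For $0\leq j<p$,
$$b_{I-j}\equiv_{q^3}w_j\,b_I,\qquad\text{where}\quad w_j=\binom{3j}{j,j,j}\binom{X+j}{3j}=\frac{(X+j)!}{(X-2j)!\,j!^3}.$$
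\end{lemma}
\begin{proof}
The case $j=0$ is trivial. In \eqref{R2} at the index $I$, the first term vanishes modulo $q^3$ by \eqref{R1}, and so does $M^3$. Hence $b_{I-1}\equiv_{q^3}-Xb_I\equiv_{q^3}w_1b_I$.

\smallskip\noindent
Let $1\leq j\leq p-2$, and consider \eqref{R2} at the index $I-j$, where $m=M+j$ and $x=X-2j$. The coefficient $(m+1)^3$ of $b_{I-j-1}$ is a unit. By induction, it is enough to show that $w_{j-1},w_j,w_{j+1}$ satisfy the same relation modulo $q^3$. On substituting them, the left side of \eqref{R2} becomes $w_j$ times the sum of the following three terms, which we expand to first order in $M$ and $X$:
\begin{align*}
\frac{3mj^3}{X+j}&\equiv_{q^2}3j^3+3j^2M-3j^2X,\\
x(m+1)^3-(x+1)m^3&\equiv_{q^2}-(7j^3+6j^2+2j)-(15j^2+6j)M\\
&\qquad\quad+(3j^2+3j+1)X,\\
\frac{(m+1)^3}{(j+1)^3}(X+j+1)x(x-1)&\equiv_{q^2}(4j^3+6j^2+2j)+(12j^2+6j)M-(3j+1)X.
\end{align*}
The right sides add up to $0$. Finally, $q\mid w_j$, because $j!^3w_j$ contains the factor $X$.
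\end{proof}

\section{The reduction on the coefficients $Z(\bn)$}

\noindent
In Sections 4 and 5, $p\geq5$ is a prime. The symbols $\bn$ and $k$ serve both as integers and as variables of power series. We shall often use that a restricted power series which vanishes on a dense subset of $\ZZ_p^d$ is zero.

\smallskip\noindent
For nonzero $\bn\in\ZZ_{\geq0}^4$ and $0\leq k\leq\min n_l$, we have $s-3k\geq1$. Define
$$t(\bn,k)=\frac{T(\bn,k)}{s-3k},\qquad L(\bn)=\sum_kt(\bn,k),\qquad\Pi=m_1m_2m_3m_4.$$
Here and below, sums over $k$ run from $0$ to $\min n_l$. Write $\mathbf1=(1,1,1,1)$. Multiplying $m_4=(s-3k)-3(n_4-k)$ and $s=(s-3k)+3k$ by $t(\bn,k)$ and summing, we find
\begin{equation}\label{YL}
Y(\bn)=\Pi\,L(\bn),\qquad sL(\bn)=Z(\bn)-81Z(\bn-\mathbf1).
\end{equation}
Next, let
$$P(k)=27\prod_{l=1}^4(k-n_l),\qquad Q(k)=k(3k-s)(3k-s-1)(3k-s-2),$$
and $\nabla G=P(k)G(\bn,k+1)-Q(k)G(\bn,k)$. We have $Q(k+1)t(\bn,k+1)=P(k)t(\bn,k)$ for $k<\min n_l$, while $Q(0)=P(\min n_l)=0$. By telescoping, every restricted series $G$ satisfies
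\begin{equation}\label{tele}
\sum_kt(\bn,k)\,\nabla G(\bn,k)=0.
\end{equation}
Also, $t(\bn,k-h)=\rho_h(\bn,k)\,t(\bn,k)$ for $0\leq h\leq k$, where
$$\rho_h(\bn,k)=\prod_{j=0}^{h-1}\frac{Q(k-j)}{P(k-j-1)}=\frac{(s-3k)_{3h}\,(-k)_h}{27^h\prod_l(n_l-k+1)_h}.$$
Apply Lemma \ref{gamma} to the factorials in $T(\bn,k)$, and multiply the resulting series by $27^{(p-1)k}=\exp(k\log27^{p-1})\in\DD$. This produces $\Theta\in\DD$, symmetric in $n_1,\dots,n_4$, with
\begin{equation}\label{theta}
p\,t(p\bn,pk)=\Theta(\bn,k)\,t(\bn,k).
\end{equation}
The sums over a block are encoded, for $\epsilon\in\{0,1\}$, by
\begin{equation}\label{psi}
\Psi_\epsilon(\bn,k)=\Theta(\bn,k)\sum_{h=0}^{p-1}\Big(\frac{ps-3(pk-h)}p\Big)^{\epsilon}\rho_h(p\bn,pk).
\end{equation}
For $h<p$ we have $\rho_h\in\ZZ_p[[\bn,k]]$, so $\Psi_0\in\DD$. In the same way, the relation $(z+3h)(z)_{3h}=z(z+1)_{3h}$ with $z=p(s-3k)$ shows that
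\begin{equation}\label{psi1}
\Psi_1\in(s-3k)\DD.
\end{equation}

\begin{theorem}\label{red}
Suppose that, for $\epsilon\in\{0,1\}$, there are restricted power series $\varphi_\epsilon(\bn)$, $\chi_\epsilon(\bn)$ and $G_\epsilon(\bn,k)$ with
\begin{equation}\label{dec}
\Psi_\epsilon=(s-3k)\varphi_\epsilon+\chi_\epsilon+\nabla G_\epsilon.
\end{equation}
Then \eqref{exact} holds with
$$\alpha=\varphi_1,\qquad\beta=-\tfrac13G_1\big(\bn,\tfrac s3+1\big),\qquad\gamma=p^3\Pi\,\varphi_0,\qquad\delta=p^3\chi_0.$$
\end{theorem}
\begin{proof}
Write the summation index in $Z(p\bn)$ and $L(p\bn)$ as $pk-h$, where $0\leq k\leq\min n_l$ and $0\leq h<p$. The extra pairs with $k=0<h$ do no harm, since $\rho_h(p\bn,0)=0$. By \eqref{theta}, and then by \eqref{dec} and \eqref{tele},
\begin{align*}
Z(p\bn)&=\sum_kt(\bn,k)\Psi_1(\bn,k)=\varphi_1Z(\bn)+\chi_1L(\bn),\\
pL(p\bn)&=\sum_kt(\bn,k)\Psi_0(\bn,k)=\varphi_0Z(\bn)+\chi_0L(\bn).
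\end{align*}
At $k=s/3$, both $\Psi_1$ and $Q$ vanish, while $P=\Pi/3$. So \eqref{dec} gives $\chi_1=\Pi\beta$. It remains to use $Y(\bn)=\Pi L(\bn)$ and $Y(p\bn)=p^4\Pi L(p\bn)$.
\end{proof}

\section{Further preliminary results}

\noindent
We first obtain \eqref{dec} up to one extra term, and then show that this term is zero.

\begin{lemma}\label{divide}
There are restricted power series $C_\epsilon(\bn)$, $\varphi_\epsilon(\bn)$, $\chi_\epsilon(\bn)$ and $G_\epsilon(\bn,k)$, all symmetric in $n_1,\dots,n_4$, such that
\begin{equation}\label{dec2}
\Psi_\epsilon=C_\epsilon k^2+(s-3k)\varphi_\epsilon+\chi_\epsilon+\nabla G_\epsilon.
\end{equation}
\end{lemma}
\begin{proof}
We have $P=27k^4-27sk^3+\cdots$ and $Q=27k^4-27(s+1)k^3+\cdots$. So, for $d\geq3$,
$$\nabla k^{d-3}=27(d-2)k^d+(\text{lower powers of }k).$$
By induction, $k^d=U_d+\nabla J_d$, where $U_d$ has degree at most $2$ in $k$, and $(d-2)!\,U_d$ and $(d-2)!\,J_d$ lie in $\ZZ_p[\bn,k]$ and are symmetric in $\bn$. Insert this into each monomial of $\Psi_\epsilon$ of degree $d\geq3$ in $k$. If the monomial has total degree $D$, its coefficient has valuation at least $\frac34(D-1)$, whereas $v_p((d-2)!)\leq\frac14(D-1)$. The polynomials it contributes thus have coefficients of valuation at least $\frac12(D-1)$. Hence the contributions converge to restricted series over $\ZZ_p$. Since $3$ is a unit, the remainder can be written in the basis $k^2$, $s-3k$, $1$.
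\end{proof}

\begin{lemma}\label{residue}
We have $C_0=C_1=0$. Hence \eqref{dec} holds.
\end{lemma}
\begin{proof}
Call $\bn\in\mathbb Q^4$ {\em special} if $n_1,n_2\in\ZZ$, $n_3\in\frac13\ZZ\setminus\ZZ$ and $s\in3\ZZ$. Special points are dense in $\ZZ_p^4$, so it is enough to show that $C_\epsilon$ vanishes at each of them. If $\bn$ is special, then so is $p\bn$. For special $\bn$, consider the quotient of classical gamma functions
$$\tau_\bn(k)=\frac{\prod_{l=1}^4\Gamma(k-n_l)}{\Gamma(k+1)\prod_{j=1}^3\Gamma\big(k+\frac{j-s}3\big)}.$$
In both numerator and denominator, the shifts of $k$ are $0,0,\frac13,\frac23$ modulo $\ZZ$. Therefore $\tau_\bn$ is a rational function over $\mathbb Q$, with all its poles in $\frac13\ZZ\subset\ZZ_p$. It satisfies
$$Q(k+1)\tau_\bn(k+1)=P(k)\tau_\bn(k),\qquad\tau_\bn(k)=k^{-3}+O(k^{-4})\quad(k\to\infty).$$
In particular, $\tau_\bn(k-h)=\rho_h(\bn,k)\tau_\bn(k)$.

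\smallskip\noindent
Comparing \eqref{theta} at $k$ and at $k-1$ gives
$$\Theta(\bn,k-1)\,\rho_1(\bn,k)=\Theta(\bn,k)\,\rho_p(p\bn,pk)$$
at the integer points with $1\leq k\leq\min n_l$. These are dense in $\ZZ_p^5$, so the relation holds identically once denominators are cleared. Now fix a special $\bn$. The relation shows that $\Theta(\bn,k)\tau_\bn(k)/\tau_{p\bn}(pk)$ takes the same value $\theta\in\mathbb Q_p$ at all large integers $k$. By density again, $\Theta(\bn,k)\tau_\bn(k)=\theta\,\tau_{p\bn}(pk)$ identically in $k$. Thus \eqref{psi} becomes
\begin{equation}\label{trace}
\tau_\bn(k)\Psi_\epsilon(\bn,k)=\frac\theta{p^\epsilon}\sum_{h=0}^{p-1}f(pk-h),\qquad\text{where}\quad f(K)=(ps-3K)^\epsilon\,\tau_{p\bn}(K).
\end{equation}

\smallskip\noindent
For a restricted series in $k$ divided by a nonzero polynomial, let $\Res$ denote the sum of the residues at its finitely many poles in $\ZZ_p$. We compute $\Res(\tau_\bn\Psi_\epsilon)$ in two ways.

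\smallskip\noindent
Each pole of $f$ lies in $\ZZ_p$, so it equals $p\xi-h$ for exactly one pair with $\xi\in\ZZ_p$ and $0\leq h<p$. By \eqref{trace}, $\Res(\tau_\bn\Psi_\epsilon)$ is $\theta/p^{\epsilon+1}$ times the sum of all the residues of the rational function $f$. This sum is $0$, because $f(K)=O(K^{-2})$.

\smallskip\noindent
On the other hand, $\Res$ is invariant under $k\mapsto k+1$, and $\tau_\bn\nabla G_\epsilon$ is the forward difference of $Q\tau_\bn G_\epsilon$. So $\Res(\tau_\bn\nabla G_\epsilon)=0$. The expansion of $\tau_\bn$ at infinity gives $\Res(\tau_\bn)=\Res(k\tau_\bn)=0$ and $\Res(k^2\tau_\bn)=1$. By \eqref{dec2}, $\Res(\tau_\bn\Psi_\epsilon)=C_\epsilon(\bn)$. Therefore $C_\epsilon(\bn)=0$.
\end{proof}

\noindent
From now on, $\alpha$ and $\beta$ are the symmetric series supplied by Theorem \ref{red} and the two lemmas above. The absence of the term $k^2$ also gives good bounds on their coefficients.

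\begin{lemma}\label{bounds}
We have $\alpha\in\DD$. The coefficients of $\beta$ in degree $d\geq0$ have valuation greater than $\lambda(d+3)$.
\end{lemma}
\begin{proof}
Fix $D\geq1$ and work modulo $p^e$, where $e=\lfloor\lambda D\rfloor+1$. Then $\Psi_1=U+\nabla G_1$ is an identity of polynomials in $\bn$ and $k$, in which $U=(s-3k)\alpha+\chi_1$ has degree at most $1$ in $k$. By \eqref{psi1}, the total degree of $\Psi_1$ is at most $D$.

\smallskip\noindent
Suppose that $G_1\neq0$ has total degree $g>D-4$, and let $G^*$ be its part of degree $g$. The part of $\nabla G_1$ of total degree $g+4$ is
\begin{equation}\label{top}
\Big(27\prod_l(k-n_l)-k(3k-s)^3\Big)G^*.
\end{equation}
The first factor is quadratic in $k$, with leading coefficient $27\sum_{l<l'}n_ln_{l'}-9s^2$. This coefficient is nonzero modulo $p$, so it is not a zero divisor modulo $p^e$. Hence \eqref{top} has degree at least $2$ in $k$, and it cannot be cancelled by $U$. As $g+4>D$, this is a contradiction.

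\smallskip\noindent
So, modulo $p^e$, the series $G_1$ has no terms of degree above $D-4$, and consequently $U$ has none above $D$. It follows that $\beta$ has no terms of degree above $D-4$. Since $-3\alpha$ is the coefficient of $k$ in $U$, the series $\alpha$ has none above $D-1$. As $e>\lambda D$, both assertions follow.
\end{proof}

\noindent
Finally, we evaluate $Z(\bn)$ on the hyperplane $m_4=0$.

\begin{lemma}\label{saal}
Let $y_1,y_2,y_3\in\Np$, $y=y_1+y_2+y_3$ and $\bn=(y-y_1,y-y_2,y-y_3,y)$. Then $(m_1,m_2,m_3,m_4)=(3y_1,3y_2,3y_3,0)$ and
$$Z(\bn)=\prod_{l=1}^3\frac{(3y_l)!}{y_l!\,n_l!}.$$
\end{lemma}
\begin{proof}
Here $s=3y$, which gives the values of $m_l$. By the Pfaff-Saalsch\"utz formula,
$$\frac{Z(\bn)}{T(\bn,0)}=\sum_k\frac{(-n_1)_k(-n_2)_k(-n_3)_k}{k!\,(\frac13-y)_k(\frac23-y)_k}
=\frac{(\frac13-y_2)_{n_1}(\frac13-y_3)_{n_1}}{(\frac13-y)_{n_1}(\frac13+y_1)_{n_1}}.$$
Let $\phi(z)=(\frac13)_z(\frac23)_z=(3z)!/(27^zz!)$. Since $n_1=y_2+y_3$, the last numerator equals $(-1)^{n_1}\phi(y_2)\phi(y_3)$, and the denominator equals $(-1)^{n_1}\phi(y)/\phi(y_1)$. Now multiply by $T(\bn,0)=(3y)!/(y!\,n_1!\,n_2!\,n_3!)$.
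\end{proof}

\section{Proofs of Theorems \ref{T4}, \ref{T3} and \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T4}]
The identities \eqref{exact} follow from Theorem \ref{red} and Lemmas \ref{divide} and \ref{residue}. We now determine the first terms of $\alpha$ and $\beta$.

\smallskip\noindent
At the points of Lemma \ref{saal}, we have $Y(\bn)=0$ by \eqref{YL}, and so $\alpha(\bn)=Z(p\bn)/Z(\bn)$. By Lemma \ref{gamma} and density, the restriction of $\alpha$ to the hyperplane $m_4=0$ is
\begin{equation}\label{restr}
1-\frac{p^3\zeta_p(3)}3\sum_{l=1}^3\big(26y_l^3-n_l^3\big)+(\text{terms of degree}\geq5).
\end{equation}
The restriction of $V$ is $-27\sum_{l=1}^3(26y_l^3-n_l^3)$. A symmetric form that vanishes on $m_4=0$ is divisible by $\Pi$, so it is zero if its degree is at most $3$. Therefore
\begin{equation}\label{alpha3}
\alpha=1+\frac{p^3\zeta_p(3)}{81}V+(\text{terms of degree}\geq4).
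\end{equation}
Next, take $\bn=(n,0,0,0)$. Then $Z(\bn)=Z(p\bn)=1$, $Y(\bn)=-2n^3$ and $V(\bn)=156n^3$. Hence
\begin{equation}\label{line}
1=\alpha(n,0,0,0)-2n^3\beta(n,0,0,0)
\end{equation}
identically in $n$, and the coefficient of $n^3$ gives $\beta(\mathbf0)=\frac{78}{81}p^3\zeta_p(3)$.

\smallskip\noindent
Suppose now that $p^{r-1}$ divides each $n_l$. By Lemma \ref{bounds}, the nonconstant coefficients of $\beta$ are divisible by $p^4$, and \eqref{trunc} applies to $\alpha$. Thus
\begin{equation}\label{ab}
\alpha(\bn)\equiv_{p^{4r}}1+\frac{p^3\zeta_p(3)}{81}V(\bn),\qquad\beta(\bn)\equiv_{p^{r+3}}\frac{78}{81}p^3\zeta_p(3).
\end{equation}
By its definition, $Y(\bn)$ is divisible by $p^{3r-3}$. The congruence \eqref{Z4r} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\bn=(n,n,n,m)$. By Lemma \ref{gamma}, the quotient $R(n,m)/R(pn,pm)$ is the value of a series
$$E=1+\tfrac13p^3\zeta_p(3)(x^3+2m^3-3n^3)+(\text{terms of degree}\geq5)$$
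in $\DD$. Divide \eqref{exact} by $R(pn,pm)$ and apply Lemma \ref{trans} to get
\begin{equation}\label{two}
\begin{split}
b_{pi}(pn)&=E\cdot\big(\alpha(\bn)b_i(n)+\beta(\bn)e_i(n)\big),\\
e_{pi}(pn)&=E\cdot\big(\gamma(\bn)b_i(n)+\delta(\bn)e_i(n)\big).
\end{split}
\end{equation}

\smallskip\noindent
(a) By Lemma \ref{trans}, $p^{3r-3}$ divides $e_i(n)$. So \eqref{trunc}, \eqref{ab} and \eqref{two} give
$$b_{pi}(pn)\equiv_{p^{4r}}b_i(n)+\frac{p^3\zeta_p(3)}{81}\Big[\big(V(\bn)+27x^3+54m^3-81n^3\big)b_i(n)+78e_i(n)\Big].$$
Here $m_1=m_2=m_3=m$, $m_4=x$ and $s=x+3m$, so that
$$V(\bn)=81n^3-51m^3-26x^3-(x+3m)^3.$$
With the definition of $e_i(n)$, the square bracket becomes
$$9m\big[(6m^2-3mx-x^2)b_i(n)-26(x+1)(x+2)b_{i+1}(n)\big].$$
Since $6m^2-3mx-x^2=2n^2-19ni+8i^2$, this equals $81(-1)^id_i(n)$, as required.

\smallskip\noindent
(b) By \eqref{two}, both $b_{pi}(pn)$ and $e_{pi}(pn)$ are linear combinations of $b_i(n)$ and $b_{i+1}(n)$ whose coefficients are restricted series in $n$ and $i$. This settles $j=0$. Now apply \eqref{R2}, with $pn$ in place of $n$, at the indices $pi-j$ for $j=0,1,\dots,p-2$ in turn. For $j=0$, its first term equals $(pm)^3b_{pi}(pn)-e_{pi}(pn)$. At each step we solve for $b_{pi-j-1}(pn)$ by dividing by $(pm+j+1)^3$, whose inverse is a restricted series. The assertion follows by induction on $j$.
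\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{down} with $N=pn$ and $I=pi$, it is enough to show that
\begin{equation}\label{j0}
b_{pi}(pn)\equiv_{p^{3r}}b_i(n).
\end{equation}
For $p\geq5$, this follows from Theorem \ref{T3}(a), because $d_i(n)\equiv_{p^{3r-3}}0$ by \eqref{R1}.

\smallskip\noindent
Let $p=3$. If $m=0$, both sides of \eqref{j0} equal $1$, so assume $m\geq1$. Lemma \ref{trans} can be written as
$$b_i(n)=\sum_{k=0}^m(-27)^k\binom nk^3\binom{x+3m-3k}x\cdot\frac{(3m-3k)!}{(m-k)!^3}\binom mk^{-2}.$$
Let $\sigma_3$ denote the sum of digits in base $3$. By Legendre's formula, the product of the last two factors has valuation $\sigma_3(m)-\sigma_3(k)\geq1-k$. For $k\geq1$, the $k$-th term therefore has valuation at least
$$3k+3\big(r-1-v_3(k)\big)+1-k\geq3r.$$
Hence $b_i(n)\equiv_{3^{3r}}\Omega(x,m)$, where $\Omega(x,m)=\binom{x+3m}x\binom{3m}m\binom{2m}m$. Likewise, $b_{3i}(3n)\equiv_{3^{3r}}\Omega(3x,3m)$. The Jacobsthal-Kazandzidis congruence \cite[Chapter 7]{R} states that
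$$\binom{3u}{3v}\Big/\binom uv\in1+9uv(u-v)\ZZ_3\qquad(0\leq v\leq u).$$
It gives $\Omega(3x,3m)/\Omega(x,m)\equiv_{3^{3r-1}}1$. Since $v_3(\Omega(x,m))\geq\sigma_3(m)\geq1$, we obtain \eqref{j0}.
\end{proof}

\section{Conclusions and Remarks}

\noindent
We close by returning to the Almkvist-Zudilin numbers. Recall that a prime $p\geq5$ is called a {\em Wolstenholme prime} if $B_{p-3}\equiv_p0$.

\begin{corollary}\label{sharp}
Let $p\geq5$ be a prime. Then \eqref{diag} holds and, for all $n,r\in\Np$,
$$a_0(p^rn)\equiv_{p^{3r+1}}a_0(p^{r-1}n)-\frac{n^3}6\big(a_0(n)+39a_0(n-1)\big)p^{3r}B_{p-3}.$$
For each $r$, the congruence $a_0(p^rn)\equiv_{p^{3r+1}}a_0(p^{r-1}n)$ holds for all $n$ if and only if $p$ is a Wolstenholme prime.
\end{corollary}
\begin{proof}
Let $\bn=(n,n,n,n)$. Then $V(\bn)=-60n^3$, and $4Y(\bn)=n^3(a_0(n)-81a_0(n-1))$ by \eqref{YL}. Substitution in \eqref{Z4r} gives \eqref{diag}. By Lemma \ref{trans} and \eqref{R1}, we also have $Y(\bn)=n^3(27c_0(n)-20b_0(n))$. Comparing the two expressions for $Y(\bn)$ shows that
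$$a_0(n)+39a_0(n-1)=40b_0(n)-52c_0(n).$$
By Lemma \ref{gauss}, this quantity does not change modulo $p$ when $n$ is multiplied by $p$. So \eqref{diag}, with $p^{r-1}n$ in place of $n$, gives the displayed congruence. For the last assertion, note that $a_0(1)+39a_0(0)=36$ is prime to $p$.
\end{proof}

\begin{remark}
Take $p=5$, where $\zeta_5(3)\equiv_{25}22$. We have $d_1(2)=72$ and
$$a_5(10)-a_1(2)=-188250\equiv_{5^4}4\cdot5^3,$$
in agreement with Theorem \ref{T3}(a). For $r=2$, we have $a_0(4)=-279$, $a_0(5)=2997$ and $a_0(25)=2558854161654066002997$. Thus $a_0(25)-a_0(5)\equiv_{5^8}24\cdot5^6$, in agreement with \eqref{diag}.
\end{remark}

\begin{remark}
The next term involves only one more constant. By \eqref{restr}, the quartic part of $\alpha$ vanishes on $m_4=0$, so it equals $\frac1{81}p^4\eta_p\Pi$ for some $\eta_p\in\ZZ_p$. By symmetry and \eqref{line}, the linear part of $\beta$ is then $-\frac1{81}p^4\eta_ps$. If $p\geq7$, then $5\lambda>4$, and Lemma \ref{bounds} shows that all later coefficients of $\alpha$ and $\beta$ are divisible by $p^5$. In view of \eqref{YL}, if $p^{r-1}$ divides each $n_l$, then
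$$Z(p\bn)\equiv_{p^{5r}}Z(\bn)+\frac{p^3\zeta_p(3)}{81}\big(V(\bn)Z(\bn)+78\,Y(\bn)\big)+p^4\eta_p\,\Pi\,Z(\bn-\mathbf1).$$
We have not identified $\eta_p$ in terms of known $p$-adic constants.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AO} B. Alinquant and R. Osburn, {\em On sporadic sequences}, arXiv:2312.07134.

\bibitem{AT} T. Amdeberhan and R. Tauraso, {\em Supercongruences for the Almkvist-Zudilin numbers}, Acta Arith. {\bf173} (2016), 255--268. Numbering as in arXiv:1506.08437.

\bibitem{A} R. Ap\'ery, {\em Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque {\bf61} (1979), 11--13.

\bibitem{Co} H. Cohen, {\em Number Theory, Vol. II: Analytic and Modern Tools}, Grad. Texts in Math. 240, Springer, 2007.

\bibitem{C} M. J. Coster, {\em Supercongruences}, Ph.D. thesis, Universiteit Leiden, 1988.

\bibitem{D} B. Dwork, {\em On the Boyarsky principle}, Amer. J. Math. {\bf105} (1983), 115--156.

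\bibitem{G} O. Gorodetsky, {\em New representations for all sporadic Ap\'ery-like sequences, with applications to congruences}, Exp. Math. {\bf32} (2023), 641--656.

\bibitem{HMZ} Q.-H. Hou, Y.-P. Mu and D. Zeilberger, {\em Polynomial reduction and supercongruences}, J. Symbolic Comput. {\bf103} (2021), 127--140.

\bibitem{L} J.-C. Liu, {\em Supercongruences involving Ap\'ery-like numbers and Bernoulli numbers}, arXiv:2403.19503.

\bibitem{PWZ} M. Petkov\v sek, H. S. Wilf and D. Zeilberger, {\em $A=B$}, A K Peters, 1996.

\bibitem{P} S. Pineda Montoya, {\em Higher Gessel--Lucas congruences and logarithmic columns for the fifteen sporadic Ap\'ery-like sequences}, arXiv:2612.16252.

\bibitem{R} A. M. Robert, {\em A Course in $p$-adic Analysis}, Grad. Texts in Math. 198, Springer, 2000.

\bibitem{S1} A. Straub, {\em Multivariate Ap\'ery numbers and supercongruences of rational functions}, Algebra Number Theory {\bf8} (2014), 1985--2008.

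\bibitem{S2} A. Straub, {\em Gessel-Lucas congruences for sporadic sequences}, arXiv:2301.12248.

\bibitem{Su} Z.-H. Sun, {\em Identities and congruences involving orthogonal polynomials and Ap\'ery-like numbers}, arXiv:2609.29910.

\bibitem{W} L. C. Washington, {\em Introduction to Cyclotomic Fields}, 2nd ed., Grad. Texts in Math. 83, Springer, 1997.

\end{thebibliography}

\end{document}
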